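\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ind}{\mathtt{Ind}}
\newcommand{\Indinit}{\mathtt{Ind}^{\mathtt{init}}}
\newcommand{\omegainit}{\omega^{\mathtt{init}}}
\newcommand{\gammainit}{\gamma^{\mathtt{init}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1~~}}

\title{\Large\bf A Short Proof of the Commutative Algorithmic Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study local search algorithms that repeatedly choose a ``flaw'' of the current
object and make a random move to repair it. Kolmogorov proved that when repairs of
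unrelated flaws commute, the cluster expansion condition and Shearer's condition each
guarantee fast termination, however the flaws are chosen. His proof and its later
simplifications encode executions by combinatorial witnesses and then sum over the
witnesses.

We give a proof that needs no encoding. We write down the dynamic programming recursion
for the worst selection rule and prove one inequality about it, by an induction with two
cases. The argument covers both of Kolmogorov's commutativity hypotheses and both
conditions, with no loss in the bound. We also give a short proof of his bound for the
parallel algorithm.
\end{abstract}

\section{Introduction}

Fix a finite set $\Omega$ of \emph{states} and a family $F$ of non-empty subsets of
$\Omega$, called \emph{flaws}. We write $F_\sigma$ for the set of flaws that contain the
state $\sigma$, and say that these are \emph{present} in $\sigma$. The task is to find a
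\emph{flawless} state, meaning one with $F_\sigma=\varnothing$.

The Lov\'asz Local Lemma (LLL)~\cite{EL} gives a condition for such a state to exist.
For product spaces, Moser and Tardos~\cite{MT} showed that one can be found by resampling
present flaws in any order. Their algorithm was carried over to
permutations~\cite{HS} and to abstract spaces~\cite{AI,HV,AIK}, but the abstract analyses
prescribe which flaw to repair next. Kolmogorov~\cite{K} removed this restriction for
algorithms that are either \emph{weakly commutative and atomic} or \emph{strongly
commutative}. He treats the two cases separately. In each he builds an injective map from
executions to walks in a normal form, and then bounds the total weight of the normal forms.

The simplest later treatment that we know, and the closest to ours, is due to Harris,
Iliopoulos and Kolmogorov~\cite{HIK}. They work with the hypothesis that the transition
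matrices of unrelated flaws commute, which follows from strong commutativity. They extract
witness DAGs from an execution, attach a matrix product to each DAG, check that it is well
defined, prove that it bounds the probability that the DAG appears, and finally estimate a
sum over DAGs. Their hypothesis can fail in the weakly commutative case
(see Remark~\ref{rem:example}).

We keep the commuting matrices and dispense with the witnesses. The paper contains the
following.
\begin{itemize}\setlength\itemsep{0pt}
\item A single proof of both cases of the main theorem of~\cite{K}
(Section~\ref{sec:seq}). It never records or rearranges an execution, and it relies on no
outside result. In particular, it does not use a counting theorem for trees, DAGs or
stable sequences.
\item A proof of the bound of~\cite{K} on the number of parallel rounds, by a potential
function (Section~\ref{sec:par}). This part is not needed for the main theorem.
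\end{itemize}

\myparagraph{Other related work}
Iliopoulos~\cite{I} proved the witness tree lemma for strongly commutative algorithms.
The matrix view of the algorithmic LLL is due to Achlioptas, Iliopoulos and
Sinclair~\cite{AIS}, who are also credited in~\cite{I} with a proof of that lemma from
matrix commutativity for a restricted class of selection rules. In~\cite{K2} Kolmogorov
extended his results to further convergence conditions, using witness forests and traces.
Traces in the sense of Cartier and Foata~\cite{CF} had been applied to the Moser--Tardos
algorithm by Knuth~\cite{Knuth}.

\section{Background and preliminaries}

The setting and the definitions of this section are those of~\cite{K}. For every flaw $f$
and state $\sigma\in f$ we are given a distribution $\rho(\cdot|f,\sigma)$ on $\Omega$.
To \emph{address} $f$ at $\sigma$ is to replace $\sigma$ by a sample from it.
The strategy in Algorithm~\ref{alg:seq} may be randomized and may depend on the whole
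history.

\begin{algorithm}[H]
\caption{Sequential search}\label{alg:seq}
\begin{algorithmic}[1]
\STATE draw $\sigma$ from an initial distribution $\omegainit$
\WHILE{$F_\sigma\ne\varnothing$}
\STATE let the strategy choose $g\in F_\sigma$, and address $g$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\subsection{Walks and the potential causality graph}

The notation $\sigma\step{f}\sigma'$ means that $\sigma\in f$ and
$\rho(\sigma'|f,\sigma)>0$. A \emph{walk} is a chain of such steps.

Let $\sim$ be a symmetric relation on $F$, in which loops are allowed but not required.
For $S\subseteq F$ put $\Gamma(S)=\{g: g\sim f\text{ for some }f\in S\}$ and
$\Gamma^+(S)=S\cup\Gamma(S)$. A set is \emph{independent} if no two distinct members of it
are related, and $\Ind(S)$ is the family of independent subsets of $S$. We drop the braces
around singletons, write $R+g$ for $R\cup\{g\}$, and abbreviate
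\[
U^g=(U-g)\cup\Gamma(g)\qquad\text{for }U\subseteq F,\ g\in F .
\]
We assume throughout that $(F,\sim)$ is a \emph{potential causality graph}, that is,
\begin{equation}\label{eq:causal}
\sigma\step{g}\sigma'\quad\Longrightarrow\quad F_{\sigma'}\subseteq (F_\sigma)^g .
\end{equation}
We call $\rho$ \emph{atomic} if in every step $\sigma\step{f}\sigma'$ the pair
$(f,\sigma')$ determines $\sigma$.

\subsection{Commutativity}

\begin{definition}
The pair $(\rho,\sim)$ is \emph{weakly commutative} if, whenever $f\nsim g$, the walks
$\sigma_1\step{f}\sigma_2\step{g}\sigma_3$ can be mapped injectively to walks
$\sigma_1\step{g}\sigma_2'\step{f}\sigma_3$ with the same end states. It is
\emph{strongly commutative} if the injections can be chosen so that
\[
\rho(\sigma_2|f,\sigma_1)\,\rho(\sigma_3|g,\sigma_2)
=\rho(\sigma_2'|g,\sigma_1)\,\rho(\sigma_3|f,\sigma_2').
\]
\end{definition}

\subsection{Parallel version}

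Algorithm~\ref{alg:par} groups the steps into \emph{rounds}, a round being one pass
through lines 3--6. The set $D$ holds the flaws that are blocked until the round ends.

\begin{algorithm}[H]
\caption{Search in rounds}\label{alg:par}
\begin{algorithmic}[1]
\STATE draw $\sigma$ from $\omegainit$
\WHILE{$F_\sigma\ne\varnothing$}
\STATE $D\leftarrow\varnothing$
\WHILE{$F_\sigma\not\subseteq D$}
\STATE let the strategy choose $g\in F_\sigma-D$, address $g$, and set
$D\leftarrow D\cup\Gamma^+(g)$
\ENDWHILE
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\subsection{Algorithmic LLL conditions}

Fix a strictly positive distribution $\omega$ on $\Omega$, a constant $\theta\in(0,1)$,
and numbers $\lambda_f$ with
\begin{equation}\label{eq:charge}
\sum_{\sigma\in f}\omega(\sigma)\,\rho(\sigma'|f,\sigma)\le\lambda_f\,\omega(\sigma')
\qquad\text{for all } f\in F,\ \sigma'\in\Omega .
\end{equation}
For a vector $x$ indexed by flaws write $x^R=\prod_{f\in R}x_f$. Each of the following
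conditions comes with a weight $\mu(R)$ for every independent set $R$.

\begin{definition}\label{def:cond}
The \emph{cluster expansion condition} asks for numbers $\mu_f>0$ such that, with
$\mu(R)=\prod_{f\in R}\mu_f$,
\[
\lambda_f\sum_{S\in\Ind(\Gamma(f))}\mu(S)\le\theta\mu_f\qquad\text{for all }f\in F .
\]
\emph{Shearer's condition} asks for numbers $p_f\ge\lambda_f/\theta$ such that
\[
q_R=\sum_{I\in\Ind(F):\,I\supseteq R}(-1)^{|I|-|R|}\,p^I
\]
is nonnegative for every $R$ and positive for $R=\varnothing$. In this case
$\mu(R)=q_R/q_\varnothing$.
\end{definition}

The two conditions originate in~\cite{BFPS} and~\cite{Shearer}. Under either one we put
\[
Z(U)=\sum_{R\in\Ind(U)}\mu(R).
\]
The weights are nonnegative and $\mu(\varnothing)=1$, so $Z$ is monotone and $Z\ge1$.

\section{Our results}

Let
\[
\gammainit=\max_{\sigma\in\Omega}\frac{\omegainit(\sigma)}{\omega(\sigma)},
\qquad
\Indinit=\bigcup_{\sigma:\,\omegainit(\sigma)>0}\Ind(F_\sigma).
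\]
We give new proofs of the two theorems on commutative algorithms in~\cite[Section~3]{K}.
Both hold for every strategy and every $\omegainit$. The first is the main one.

\begin{theorem}\label{th:seq}
Assume one of the conditions of Definition~\ref{def:cond}, and assume that $(\rho,\sim)$ is
\begin{itemize}\setlength\itemsep{0pt}
\item[(a)] weakly commutative and atomic, or
\item[(b)] strongly commutative.
\end{itemize}
Then for every integer $t\ge0$ Algorithm~\ref{alg:seq} satisfies
\[
\Pr[\#\mathrm{steps}\ge t]\;\le\;\gammainit\,\theta^t\sum_{R\in\Indinit}\mu(R).
\]
\end{theorem}

The right side is $\theta^{t-T}$, where
$T=\bigl(\log\gammainit+\log\sum_{R\in\Indinit}\mu(R)\bigr)/\log\theta^{-1}$.
Taking $t=\lceil T+r\rceil$ gives the form used in~\cite{K}: with probability at least
$1-\theta^r$, a flawless state is reached in fewer than $T+r$ steps.

\begin{theorem}\label{th:par}
Assume one of the conditions of Definition~\ref{def:cond}, and assume that $(\rho,\sim)$ is
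strongly commutative. Then for every integer $s\ge1$ Algorithm~\ref{alg:par} satisfies
\[
\Pr[\#\mathrm{rounds}\ge s]\;\le\;\gammainit\,\theta^s\sum_{f\in F}\mu(\{f\}).
\]
\end{theorem}

\begin{remark}
In case (b) the sum in~\cite{K} runs over all of $\Ind(F)$, so Theorem~\ref{th:seq} is
slightly sharper. Under the cluster expansion condition this sharpening is already
known~\cite[Theorems~8 and~10]{K2}.
\end{remark}

\begin{remark}\label{rem:example}
In case (a) the transition matrices need not commute. Take $\Omega=\{0,1\}^2$,
$f=\{x_1=1\}$ and $g=\{x_2=1\}$, and let $\sim$ consist of the two loops. Addressing $f$
redraws $x_1$, making it $1$ with probability $(1+x_2)/4$. Addressing $g$ redraws $x_2$,
making it $1$ with probability $1/4$. This is atomic and weakly commutative. Yet $(1,1)$
goes to $(1,0)$ with probability $3/8$ in the order $f,g$ and $3/16$ in the order $g,f$.
\end{remark}

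\myparagraph{Our techniques}
Since we only want upper bounds, it is enough that the transition matrices be
\emph{dominated} by commuting matrices. This merges cases (a) and (b). We then bound the
probability of $t$ more steps by the value $P_t(U)$ of a recursion that maximizes over the
next flaw, where $U$ is a set known to contain all present flaws. The key step is
Lemma~\ref{lem:split}. Informally, it says that at the price of a sum over independent sets
$R\subseteq U$, the strategy may be assumed to address $R$ at once and to continue with
$\Gamma(R)$ in place of $U$. The LLL conditions are exactly what is needed to pay for that
sum.

Several ingredients are borrowed. Case (b) of Lemma~\ref{lem:matrices} is from~\cite{HIK},
and case (a) puts in matrix form an estimate that~\cite{K} makes for individual walks.
Lemma~\ref{lem:weights} is standard (see~\cite{KS,HV}). The set $R$ in
Lemma~\ref{lem:split} plays the role of the first layer of a Cartier--Foata normal
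form~\cite{CF} or a stable sequence~\cite{KS}. The two cases in its proof, where a flaw is
either absorbed or commuted past, have a counterpart in the witness DAG lemma
of~\cite{HIK}. To our knowledge, applying them directly to the value of the worst strategy
is new.

\section{Proof of Theorem~\ref{th:seq} (sequential algorithm)}\label{sec:seq}

We treat distributions on $\Omega$ as row vectors and functions on $\Omega$ as column
vectors, and $\one$ is the constant function $1$. Inequalities and maxima are taken entry
by entry.

\subsection{Two consequences of the hypotheses}

\begin{lemma}\label{lem:matrices}
In both cases (a) and (b) there are nonnegative $\Omega\times\Omega$ matrices $B_f$ with
\[
\text{\rm(i)}\ \ \rho(\sigma'|f,\sigma)\le B_f(\sigma,\sigma')\ \text{ for }\sigma\in f,
\qquad
\text{\rm(ii)}\ \ \omega B_f\le\lambda_f\,\omega,
\qquad
\text{\rm(iii)}\ \ B_fB_g=B_gB_f\ \text{ for }f\nsim g .
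\]
\end{lemma}

\begin{proof}
If $\sigma\step{f}\sigma'$, put
\[
B_f(\sigma,\sigma')=
\begin{cases}
\lambda_f\,\omega(\sigma')/\omega(\sigma)&\text{in case (a)},\\
\rho(\sigma'|f,\sigma)&\text{in case (b)}.
\end{cases}
\]
All other entries are $0$. In case (b), (i) is trivial and (ii) is~\eqref{eq:charge}.
In case (a), (i) follows by keeping one term of~\eqref{eq:charge}, and (ii) holds because
atomicity leaves at most one nonzero entry in each column.

The entry $(B_fB_g)(\sigma_1,\sigma_3)$ is the sum of the weights
$B_f(\sigma_1,\sigma_2)B_g(\sigma_2,\sigma_3)$ over all walks
$\sigma_1\step{f}\sigma_2\step{g}\sigma_3$. For $f\nsim g$ the injection preserves weights:
in case (b) by definition, and in case (a) because the weight is
$\lambda_f\lambda_g\,\omega(\sigma_3)/\omega(\sigma_1)$ in either order. Hence
$B_fB_g\le B_gB_f$, and (iii) follows by symmetry.
\end{proof}

For independent $R$ the product $B_R=\prod_{f\in R}B_f$ therefore does not depend on the
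order of its factors, and $\omega B_R\le\lambda^R\omega$. Here $B_\varnothing$ is the
identity.

\begin{lemma}\label{lem:weights}
Under either condition of Definition~\ref{def:cond}, every independent set $R$ satisfies
\[
\lambda^R\,Z(\Gamma(R))\le\theta^{|R|}\mu(R).
\]
\end{lemma}

\begin{proof}
Under the cluster expansion condition, splitting $S$ into $S\cap U$ and $S-U$ shows that
$Z(U\cup V)\le Z(U)Z(V)$. Thus
$\lambda^RZ(\Gamma(R))\le\prod_{f\in R}\lambda_fZ(\Gamma(f))\le\theta^{|R|}\mu(R)$.

Under Shearer's condition, exchanging the order of summation gives
\[
q_\varnothing Z(U)
=\sum_{I\in\Ind(F)}(-1)^{|I|}p^I\sum_{S\subseteq I\cap U}(-1)^{|S|}
=\sum_{I\in\Ind(F-U)}(-1)^{|I|}p^I .
\]
The independent supersets of $R$ are the sets $R\cup I$ with $I\in\Ind(F-\Gamma^+(R))$, so
$q_R=p^Rq_\varnothing Z(\Gamma^+(R))$. Thus
$\theta^{|R|}\mu(R)=\theta^{|R|}p^RZ(\Gamma^+(R))\ge\lambda^RZ(\Gamma(R))$.
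\end{proof}

\subsection{A recursion for the worst strategy}

For $U\subseteq F$ and an integer $t$ define a nonnegative function $P_t(U)$ on $\Omega$ by
\[
P_t(U)=0\ \ (t<0),\qquad P_0(U)=\one,\qquad
P_t(U)=\max_{g\in U}\,B_gP_{t-1}(U^g)\ \ (t\ge1),
\]
where an empty maximum is $0$. For every integer $t$ we then have
\begin{equation}\label{eq:bellman}
B_gP_{t-1}(U^g)\le P_t(U)\qquad\text{whenever }g\in U .
\end{equation}

\begin{lemma}\label{lem:value}
Let $t\ge0$. Given any history that ends in a state $\sigma$ with $F_\sigma\subseteq U$,
Algorithm~\ref{alg:seq} makes at least $t$ more steps with probability at most
$P_t(U)(\sigma)$.
\end{lemma}

\begin{proof}
This is clear if $t=0$ or $\sigma$ is flawless. Otherwise condition on the chosen flaw
$g\in U$. By~\eqref{eq:causal} the next state $\sigma'$ has $F_{\sigma'}\subseteq U^g$.
By induction on $t$ the probability is at most
$\sum_{\sigma'}\rho(\sigma'|g,\sigma)P_{t-1}(U^g)(\sigma')$. Now apply
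Lemma~\ref{lem:matrices}(i) and~\eqref{eq:bellman}.
\end{proof}

We need the next lemma only for $W=\varnothing$. The set $W$ is there to carry the
induction.

\begin{lemma}\label{lem:split}
For all disjoint $U,W\subseteq F$ and every integer $t$,
\begin{equation}\label{eq:split}
P_t(U\cup W)\le\sum_{R\in\Ind(U)}B_R\,P_{t-|R|}\bigl(W\cup\Gamma(R)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $t\le0$ the term $R=\varnothing$ equals the left side. Let $t\ge1$ and fix
$g\in U\cup W$. The set $(U\cup W)^g$ is the disjoint union of $U-\Gamma^+(g)$ and $W^g$.
We apply the induction hypothesis to this pair and move $B_g$ past $B_R$ by
Lemma~\ref{lem:matrices}(iii):
\begin{equation}\label{eq:onestep}
B_gP_{t-1}\bigl((U\cup W)^g\bigr)\le
\sum_{R\in\Ind(U-\Gamma^+(g))}B_RB_g\,P_{t-1-|R|}\bigl(W^g\cup\Gamma(R)\bigr).
\end{equation}
\begin{itemize}
\item Suppose $g\in U$. Then $R+g\in\Ind(U)$ and $W^g\cup\Gamma(R)=W\cup\Gamma(R+g)$.
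So the term of $R$ in~\eqref{eq:onestep} equals the term of $R+g$ in~\eqref{eq:split}.
\item Suppose $g\in W$. Since $g\notin\Gamma(R)$, we have
$W^g\cup\Gamma(R)=(W\cup\Gamma(R))^g$. So by~\eqref{eq:bellman} the term of $R$
in~\eqref{eq:onestep} is at most the term of $R$ in~\eqref{eq:split}.
\end{itemize}
In either case different terms of~\eqref{eq:onestep} are bounded by different terms
of~\eqref{eq:split}. Taking the maximum over $g$ finishes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:seq}: conclusion}

Put $h_{t,R}=B_RP_{t-|R|}(\Gamma(R))$. Lemma~\ref{lem:split} with $W=\varnothing$ reads
\begin{equation}\label{eq:expand}
P_t(U)\le\sum_{R\in\Ind(U)}h_{t,R}.
\end{equation}
We claim that $\omega h_{t,R}\le\theta^t\mu(R)$. This is clear for $t<0$. It is also clear
for $R=\varnothing$, because $P_t(\varnothing)$ equals $\one$ for $t=0$ and vanishes
otherwise. In the remaining cases Lemma~\ref{lem:matrices}(ii), inequality~\eqref{eq:expand},
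induction on $t$ and Lemma~\ref{lem:weights} give
\[
\omega h_{t,R}
\le\lambda^R\sum_{S\in\Ind(\Gamma(R))}\omega h_{t-|R|,S}
\le\lambda^R\,\theta^{t-|R|}Z(\Gamma(R))
\le\theta^t\mu(R).
\]
Finally, apply Lemma~\ref{lem:value} and~\eqref{eq:expand} with $U=F_\sigma$, where
$\sigma$ is the initial state:
\[
\Pr[\#\mathrm{steps}\ge t]
\le\sum_{\sigma}\omegainit(\sigma)\!\!\sum_{R\in\Ind(F_\sigma)}\!\!h_{t,R}(\sigma)
\le\gammainit\!\!\sum_{R\in\Indinit}\!\!\omega h_{t,R}
\le\gammainit\,\theta^t\!\!\sum_{R\in\Indinit}\!\!\mu(R).
\]
This proves Theorem~\ref{th:seq}.\qed

\section{Proof of Theorem~\ref{th:par} (parallel version)}\label{sec:par}

We use the matrices of case (b) of Lemma~\ref{lem:matrices}. Thus $B_f$ is the transition
matrix of $f$, its rows outside $f$ are zero, and $B_f\one$ is the indicator function of
$f$. In this section $R$ and $S$ always range over \emph{non-empty} independent sets.

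\subsection{The potential}

Put $y_1(\{f\})=B_f\one$ and $y_1(R)=0$ for $|R|\ge2$, and define
\[
y_{n+1}(S)=B_S\sum_{R:\,S\subseteq\Gamma(R)}y_n(R),
\qquad\qquad Y_n=\sum_R y_n(R).
\]
This is the stable set recursion of Kolipaka and Szegedy~\cite{KS}, with matrices in place
of probabilities. Note that $Y_1(\sigma)=|F_\sigma|$. For each $f\in R$ the function
$y_n(R)$ has the form $B_fx$, and therefore
\begin{equation}\label{eq:vanish}
y_n(R)(\sigma)=0\qquad\text{unless }R\subseteq F_\sigma .
\end{equation}

Given a flaw $g$, call $R$ \emph{near} if $g\in\Gamma(R)$ and \emph{far} if
$g\notin\Gamma^+(R)$. If $R$ is neither, then $g\in R$ and $g\nsim g$. In that case $g$ is
absent right after being addressed, by~\eqref{eq:causal}, so $B_gy_n(R)=0$
by~\eqref{eq:vanish}. Hence only near and far sets contribute when we apply $B_g$ to a sum
of the functions $y_n(R)$. As $R$ ranges over the far sets, the sets $R$ and $R+g$ are
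independent, pairwise distinct, and different from $\{g\}$.

\begin{lemma}\label{lem:far}
If $g\notin\Gamma^+(S)$, then $B_gy_n(S)\le y_n(S)+y_n(S+g)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
The matrix $B_g$ commutes with $B_S$. For $n=1$ the claim follows from $B_g\one\le\one$.
For the induction step write
\[
B_gy_{n+1}(S)=B_S\sum_{R:\,S\subseteq\Gamma(R)}B_gy_n(R).
\]
The near sets contribute exactly $y_{n+1}(S+g)$. A far set $R$ contributes at most
$B_S\bigl(y_n(R)+y_n(R+g)\bigr)$ by induction. Since
$S\subseteq\Gamma(R)\subseteq\Gamma(R+g)$, the far sets together contribute at most
$y_{n+1}(S)$.
\end{proof}

\begin{lemma}\label{lem:round}
Let $n\ge1$. Given any history after which a round starts at $\sigma$, the state $\sigma'$
at the end of that round satisfies $\mathbb E\,Y_n(\sigma')\le Y_{n+1}(\sigma)$.
\end{lemma}

\begin{proof}
For $D\subseteq F$ let
\[
\Phi_D=\sum_{R:\,R\cap D\ne\varnothing}y_n(R)+\sum_{R:\,R\cap D=\varnothing}y_{n+1}(R).
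\]
We claim that $B_g\Phi_{D'}\le\Phi_D$ whenever $g\notin D$ and $D'=D\cup\Gamma^+(g)$.
Every near set meets $D'$, so the near sets contribute $y_{n+1}(\{g\})$ to $B_g\Phi_{D'}$.
This is the term of $\{g\}$ in $\Phi_D$. For a far set $R$ we have
$R\cap D'=R\cap D=(R+g)\cap D$. By Lemma~\ref{lem:far}, its contribution is therefore at
most the sum of the terms of $R$ and $R+g$ in $\Phi_D$. This proves the claim.

Thus $\Phi_D$, taken with the current $D$ and evaluated at the current state, is a
supermartingale during the round, which lasts at most $|F|$ steps. Its initial value is
$\Phi_\varnothing(\sigma)=Y_{n+1}(\sigma)$. At the end $F_{\sigma'}\subseteq D$, so
by~\eqref{eq:vanish} both $y_n(R)$ and $y_{n+1}(R)$ vanish at $\sigma'$ when
$R\cap D=\varnothing$. The final value is therefore $Y_n(\sigma')$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:par}: conclusion}

Let $\sigma_k$ be the state after $k$ rounds, where we append empty rounds once the state
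is flawless. Lemma~\ref{lem:round} holds for these too, both sides being $0$. Round $s$
takes place only if $Y_1(\sigma_{s-1})\ge1$, so
\[
\Pr[\#\mathrm{rounds}\ge s]\le\mathbb E\,Y_1(\sigma_{s-1})
\le\dots\le\mathbb E\,Y_s(\sigma_0)\le\gammainit\,\omega Y_s .
\]
Put $a_n=\sum_R Z(\Gamma(R))\,\omega y_n(R)$. Then $\omega Y_n\le a_n$ because $Z\ge1$.
Lemmas~\ref{lem:matrices}(ii) and~\ref{lem:weights} give $a_1\le\theta\sum_f\mu(\{f\})$ and
\[
a_{n+1}\le\sum_R\omega y_n(R)\sum_{S\subseteq\Gamma(R)}\lambda^SZ(\Gamma(S))
\le\sum_R\omega y_n(R)\sum_{S\subseteq\Gamma(R)}\theta\,\mu(S)\le\theta a_n .
\]
Hence $\omega Y_s\le\theta^s\sum_f\mu(\{f\})$, which proves Theorem~\ref{th:par}.\qed

\begin{thebibliography}{99}\setlength\itemsep{0pt}

\bibitem{AI} D.~Achlioptas and F.~Iliopoulos.
Random walks that find perfect objects and the Lov\'asz Local Lemma.
\emph{J. ACM}, 63(3), 2016.

\bibitem{AIK} D.~Achlioptas, F.~Iliopoulos, and V.~Kolmogorov.
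A local lemma for focused stochastic algorithms.
\emph{SIAM J. Comput.}, 48(5), 2019.

\bibitem{AIS} D.~Achlioptas, F.~Iliopoulos, and A.~Sinclair.
Beyond the Lov\'asz Local Lemma: point to set correlations and their algorithmic
applications. In \emph{FOCS}, 2019. See also the earlier versions of arXiv:1805.02026.

\bibitem{BFPS} R.~Bissacot, R.~Fern\'andez, A.~Procacci, and B.~Scoppola.
An improvement of the Lov\'asz Local Lemma via cluster expansion.
\emph{Combin. Probab. Comput.}, 20(5), 2011.

\bibitem{CF} P.~Cartier and D.~Foata.
\emph{Probl\`emes combinatoires de commutation et r\'earrangements}.
Lecture Notes in Mathematics 85, Springer, 1969.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related questions.
In \emph{Infinite and Finite Sets}, North-Holland, 1975.

\bibitem{HIK} D.~G. Harris, F.~Iliopoulos, and V.~Kolmogorov.
A new notion of commutativity for the algorithmic Lov\'asz Local Lemma.
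In \emph{APPROX/RANDOM}, 2021. arXiv:2008.05569.

\bibitem{HS} D.~G. Harris and A.~Srinivasan.
A constructive algorithm for the Lov\'asz Local Lemma on permutations.
In \emph{SODA}, 2014.

\bibitem{HV} N.~J.~A. Harvey and J.~Vondr\'ak.
An algorithmic proof of the Lov\'asz Local Lemma via resampling oracles.
In \emph{FOCS}, 2015. arXiv:1504.02044.

\bibitem{I} F.~Iliopoulos.
Commutative algorithms approximate the LLL-distribution.
In \emph{APPROX/RANDOM}, 2018. arXiv:1704.02796.

\bibitem{Knuth} D.~E. Knuth.
\emph{The Art of Computer Programming, Volume 4, Fascicle 6: Satisfiability}.
Addison-Wesley, 2015.

\bibitem{KS} K.~Kolipaka and M.~Szegedy.
Moser and Tardos meet Lov\'asz. In \emph{STOC}, 2011.

\bibitem{K} V.~Kolmogorov.
Commutativity in the algorithmic Lov\'asz Local Lemma.
\emph{SIAM J. Comput.}, 47(6):2029--2056, 2018. arXiv:1506.08547.

\bibitem{K2} V.~Kolmogorov.
Extensions of the algorithmic Lov\'asz Local Lemma. arXiv:1910.01552, 2019.

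\bibitem{MT} R.~A. Moser and G.~Tardos.
A constructive proof of the general Lov\'asz Local Lemma.
\emph{J. ACM}, 57(2), 2010.

\bibitem{Shearer} J.~B. Shearer.
On a problem of Spencer. \emph{Combinatorica}, 5(3), 1985.

\end{thebibliography}
\end{document}
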